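\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\Pr}{\mathop{\bf Pr\/}}
\newcommand{\E}{\mathop{\bf E\/}}
\newcommand{\Var}{\mathop{\bf Var\/}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\eps}{\epsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf A Simple Proof for Nearly Optimal Multi-Item Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Cai and Huang: revenue maximization for additive bidders with independent monotone hazard rate (MHR) values has a Polynomial Time Approximation Scheme (PTAS), provided the bidders are i.i.d.\ or constant in number. The proof uses no extreme value theorem and no transformation from approximate to exact Bayesian incentive compatibility. Its only concentration tool is Chebyshev's inequality.

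The main new ingredient is a mechanism that hides every bid among samples from the prior and runs one VCG auction on all bids and samples together. It is exactly Bayesian incentive compatible by construction, and its revenue guarantee comes from comparing two inequalities.
\end{abstract}

\section{Introduction}

A seller has $n$ different items and knows the distributions from which the bidders' values are drawn. She wants a truthful, individually rational auction of maximum expected revenue. Myerson \cite{myerson} solved this problem for one item. For many items it can be solved in time polynomial in the number of bidder types \cite{CDW12}, but with independent item values that number is exponential in $n$, or infinite.

Cai and Huang \cite{CH} overcame this obstacle for additive bidders with MHR values. They treat a constant number of items separately and extract almost the full welfare of the others. The plan is simple, but its proof has many parts. It imports two extreme value theorems \cite{CD}, a constant-factor revenue bound \cite{BGGM}, and a transformation that makes an approximately Bayesian incentive compatible (BIC) mechanism exactly BIC \cite{DW}. To these it adds a partition of the items over logarithmically many scales, and discretization lemmas for prices and lotteries. Our purpose is to give {\em a complete and elementary proof that needs none of these results}.

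\subsection{Main Results}

We reprove the two main theorems of \cite{CH}. A PTAS here is an algorithm that, for each fixed $\eps>0$, runs in polynomial time and returns a polynomial-time mechanism earning a $1-\eps$ fraction of the optimal revenue.

\begin{theorem}\label{thm:iid}
Consider $n$ items and $m$ additive bidders whose values are all independent, every value for item $j$ having the same MHR distribution $\calF_j$. The revenue-optimal truthful mechanism admits a PTAS, with running time polynomial in $n$ and $m$.
\end{theorem}

\begin{theorem}\label{thm:main}
Consider $n$ items and a constant number $k$ of additive bidders whose values are all independent, with arbitrary MHR distributions $\calF_{ij}$. The revenue-optimal BIC mechanism admits a PTAS.
\end{theorem}

Theorems \ref{thm:few} and \ref{thm:many} give the detailed forms, for all three solution concepts and both input models of \cite{CH}. For a constant number of bidders, MHR can be weakened to a bound on second moments. For many bidders we assume MHR in both input models (see Remark \ref{rem:range}).

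\subsection{Overview of Techniques}

The hardest case is exact BIC when the prior is known only through samples. The natural attempt is to round the values, estimate their distribution, and solve a linear program. This fails even with few items, because the solution is BIC for the wrong prior. The known repair \cite{DW} matches sampled replicas of each bidder to sampled surrogates, and then has to show that the matching keeps most of the revenue. We instead build an exactly BIC mechanism directly.

\paragraph{Constant Number of Bidders}
One threshold on the expected value divides the items into a constant number of heavy items and many light ones. On the light items, a bidder's utility from second-price auctions has small variance, so an entry fee collects almost all of it.

For the heavy items, give each bidder a menu of priced lotteries and hide her bid among $N-1$ samples. One VCG auction assigns a menu option to every bid and sample, subject to joint feasibility. This is BIC whatever the menus are. Now suppose the menus list the interim outcomes of an optimal mechanism at a small discount. Then a participant can exceed her old utility only by the discount, which is proportional to the price she pays. The optimal mechanism itself supplies a feasible assignment in which almost everyone gets her discount. VCG finds at least as much surplus, so it collects almost as much money. After rounding there are constantly many menus, and we try them all.

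\paragraph{Many I.I.D.\ Bidders}
Adding bidders one at a time shows that the second-price auction, with no reserve, leaves the bidders at most a $1/\ln m$ fraction of the welfare. So either this auction is nearly optimal or $m<e^{1/\eps}$ is a constant. The corresponding threshold in \cite{CH} is $(12/\eps)^{12/\eps}$.

\subsection{Related Work}

The closest work is \cite{CH}. We keep its division into few items and a concentrated remainder, and into few and many bidders. We also keep its Lemma 3.6, which is our Lemma \ref{lem:split} and whose short proof we repeat. Variance arguments for selling many items appear in \cite{Arm99,BILW}. Second-price auctions with entry fees come from Yao \cite{Yao} and Cai, Devanur and Weinberg \cite{CDW16}, and Goldner and Karlin \cite{GK} set such fees from one sample.

Hiding a bid among replicas is an idea of Hartline, Kleinberg and Malekian \cite{HKM}; see also \cite{BH}. It was adapted to revenue in \cite{DW,RW,COVZ}. These transformations start from a given mechanism and solve a replica-surrogate matching problem for each bidder. Our auction has no input mechanism, surrogates or matching, and we have not seen it elsewhere. We do borrow two devices from this literature: the price discount, attributed to Nisan (see \cite{CHK}), and payments proportional to the value received \cite{DW}.

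Appendix \ref{app:tables} uses standard rounding and resampling, in the spirit of \cite{DW,GW}. For continuous distributions, the two MHR facts that we prove are essentially classical \cite{BP}. Beyond MHR, Kothari et al.\ \cite{KMSSW} give quasi-polynomial schemes for several single-bidder problems; these do not imply the theorems above.

\section{Preliminaries}

\subsection{Model}

Bidder $i$ has a type $v_i=(v_{i1},\dots,v_{in})\sim\calF_i$. The values $v_{ij}\sim\calF_{ij}$ are nonnegative and independent. A mechanism maps bids $b$ to real payments $p_i(b)$ and a {\em feasible allocation} $x(b)$, that is, probabilities $x_{ij}(b)$ with $\sum_i x_{ij}(b)\le1$. Bidder $i$ has utility $v_i\cdot x_i(b)-p_i(b)$. We write $\rev(M)$ for the expected revenue of $M$ under truthful bidding, $|v|$ for the $\ell_1$ norm, and $y^+$ for $\max(y,0)$.

There are two input models, as in \cite{CH}. With {\em continuous oracle access}, the distributions are MHR, and both the algorithm and the mechanism may draw samples from them. Arithmetic on samples has unit cost, and the algorithm may fail with probability $\eps$. With {\em discrete explicit access}, each distribution is listed in the input, and its largest and smallest values are within a constant ratio $C$. In this model bids lie in the supports and our algorithms are deterministic. We make no attempt to keep the dependence on $\eps$ and $k$ small.

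\subsection{Solution Concepts}

\begin{definition}
A mechanism is {\em incentive compatible} (IC) if truthful bidding maximizes each bidder's utility for all bids of the others. It is {\em deterministically truthful} (DT) if it is also deterministic. It is {\em BIC} if truthful bidding maximizes each bidder's expected utility when the others bid their random types. It is {\em individually rational} (IR) if a truthful bidder has nonnegative utility for all bids of the others.
\end{definition}

A mechanism is IC or DT {\em with slack $\alpha$} if no lie gains more than $\alpha$. For a fixed solution concept, $\opt(S)$ is the supremum revenue of exactly truthful IR mechanisms for the item set $S$, and $\opt=\opt([n])$. These competing mechanisms need only be defined on the supports. By IR, $\opt(S)$ is at most the expected welfare $W(S)=\sum_{j\in S}\E[\max_i v_{ij}]$. Values have no fixed unit, so by $\eps$-IC and $\eps$-DT we mean slack $\eps\cdot\opt$.

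\subsection{A Second Moment Bound}

\begin{definition}\label{def:mhr}
If $v$ has distribution function $F$ and a density $f$ supported on an interval, let $\psi=(1-F)/f$. If $v$ has support $a_1<\dots<a_s$, let $\psi(a_\ell)=(a_{\ell+1}-a_\ell)\Pr[v>a_\ell]/\Pr[v=a_\ell]$ for $\ell<s$, and $\psi(a_s)=0$. The distribution is {\em MHR} if $\psi$ is non-increasing.
\end{definition}

On consecutive integers this is the usual discrete definition \cite{BGGM}. Until Section \ref{sec:many}, we use only that for a known constant $K\ge1$,
\begin{equation}\label{eq:moment}
\E[v_{ij}^2]\le K\,\E[v_{ij}]^2<\infty\qquad\text{for all }i,j.
\end{equation}
In the discrete model this holds with $K=C$, because $v_{ij}\le C\,\E[v_{ij}]$. For a continuous MHR value $v$ it holds with $K=2$. Indeed, put $G=1-F$. Then $-\ln G$ is convex and vanishes at $0$, so $G(y+z)\le G(y)G(z)$. Hence $G$ decays exponentially, and $\E[v^2]=2\int_0^\infty\!\int_0^\infty G(y+z)\,dy\,dz\le2\,\E[v]^2$.

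By the triangle inequality in $L^2$, any sum $X$ of values also satisfies $\E[X^2]\le K\,\E[X]^2$. Cauchy--Schwarz then gives, for every event $A$,
\begin{equation}\label{eq:cs}
\E[X\one_A]\le\sqrt{K\Pr[A]}\;\E[X].
\end{equation}

\section{Nearly Optimal Mechanism for Few Bidders}

\begin{theorem}[Thm.~\ref{thm:main} elaborated]\label{thm:few}
Let $k$ be constant and assume \eqref{eq:moment}. For each of DT, IC and BIC, in either input model, there is a PTAS that returns an IR mechanism of revenue at least $(1-\eps)\opt$. The mechanism satisfies the solution concept exactly in the following cases:
\begin{itemize}\setlength{\itemsep}{0pt}
\item BIC, in either model;
\item IC, in the discrete model;
\item DT and IC for a single bidder, in either model.
\end{itemize}
In the remaining cases it is $\eps$-DT or $\eps$-IC, as in \cite{CH}.
\end{theorem}

Write $Y_j=\sum_i v_{ij}$, $\mu_j=\E[Y_j]$, and $Y=\sum_jY_j$. We reduce the theorem to two special cases, which are proved in Sections \ref{sec:heavy} and \ref{sec:light}.

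\begin{lemma}[Few-Item Case]\label{lem:heavy}
Fix $d$ and $\eta>0$. Suppose there are $d$ items and $\E[Y]\le1$. In polynomial time, with failure probability at most $\eta$, we can find an IR mechanism of revenue at least $\opt-\eta$. It is exactly truthful in the cases listed in Theorem \ref{thm:few}, and has slack $\eta$ in the others.
\end{lemma}

\begin{lemma}[Light-Item Case]\label{lem:light}
Fix $\delta\in(0,1)$. Suppose $\E[Y]\le1$ and $\mu_j\le\delta^4$ for all $j$. In polynomial time, with failure probability at most $kK\delta^2$, we can find a DT and IR mechanism whose revenue is at least the expected welfare minus $5kK\delta$.
\end{lemma}

To combine them, we need to know that separating the items costs little.

\begin{lemma}[\cite{CH}]\label{lem:split}
For every partition $[n]=H\cup L$, we have $\opt\le\opt(H)+W(L)$.
\end{lemma}

\begin{proof}
Let $M$ be truthful and IR, and draw values $w$ for the items in $L$ from the prior. Given bids $b$ on $H$, let $M_w$ run $M$ on $(b,w)$, withhold the items in $L$, and deduct $\sum_{j\in L}w_{ij}x_{ij}(b,w)$ from the payment of bidder $i$. Type $v_i$ bidding $b_i$ in $M_w$ has the utility of type $(v_i,w_i)$ bidding $(b_i,w_i)$ in $M$. So each $M_w$ is IR, and is DT or IC if $M$ is. If $M$ is BIC, so is the mixture of the $M_w$. The average revenue over $w$ is at least $\rev(M)-W(L)$. Use the mixture for BIC, and otherwise fix a $w$ that does at least as well as the average.
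\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:few}]
Let $\delta$ be a small constant. First find $\hat\mu_j\in[\mu_j,2\mu_j]$ for all $j$. In the discrete model, take $\hat\mu_j=\mu_j$. In the oracle model, take $3/2$ times the average of $\lceil 9Kn/\delta\rceil$ samples of $Y_j$; by Chebyshev's inequality, all $n$ estimates are in range with probability at least $1-\delta$. Rescale so that $\sum_j\hat\mu_j=1$. Then $1/2\le\E[Y]\le1$.

Let $H=\{j:\hat\mu_j>\delta^4\}$, so that $|H|\le\delta^{-4}$, and let $L$ be the other items. Sell $H$ by Lemma \ref{lem:heavy} with $\eta=\delta$, and separately sell $L$ by Lemma \ref{lem:light}. Utilities add, so IR and the truthfulness guarantee carry over. By Lemma \ref{lem:split}, the revenue is at least $\opt-6kK\delta$.

It remains to bound $\opt$ from below. Some bidder's total value $X$ has mean at least $1/(2k)$. Offer her all the items at price $\E[X]/2$, and let $A$ be the event that she accepts. Then $\E[X\one_A]\ge\E[X]/2$, so \eqref{eq:cs} gives $\Pr[A]\ge1/(4K)$. Hence $\opt\ge1/(16kK)$. With $\delta=\eps/(96k^2K^2)$, the revenue loss and the slack are at most $\eps\cdot\opt$, and the total failure probability is at most $\eps$.
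\end{proof}

\subsection{Nearly Optimal Mechanism for Few Items}\label{sec:heavy}

We prove Lemma \ref{lem:heavy}. In the discrete model there are polynomially many type profiles. Revenue, feasibility, IR, IC and BIC are all linear in the numbers $x_{ij}(v)$ and $p_i(v)$, so a linear program finds the optimal IC or BIC mechanism.

The other cases use exhaustive search. In this subsection and in Appendix \ref{app:tables}, $O(\cdot)$ hides factors depending on $k$, $K$ and $d$. Since we may shrink $\eta$, it suffices to achieve loss and slack $O(\eta)$, and we may assume that $1/\eta\ge d$ is an integer. Put $\gamma=\eta^2$, and let $\lfloor\cdot\rfloor_\gamma$ and $\lceil\cdot\rceil_\gamma$ round coordinatewise to multiples of $\gamma$. An {\em option} $(q,p)$ consists of a lottery $q\in\{0,\gamma,\dots,1\}^d$ and a price $p\in\{0,\gamma,\dots,1/\gamma\}$. A {\em menu} is a set of options that contains the null option $(0,0)$.

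We will list a constant number $J$ of {\em candidate} mechanisms. Each is IR, has nonnegative payments, and is truthful in the required sense. We then show that for every truthful IR mechanism $M$, some candidate earns $\rev(M)-O(\eta)$. This is enough. A candidate's total payment lies in $[0,Y]$, so its variance is at most $K$. Thus $\lceil JK/\eta^3\rceil$ simulations of each candidate estimate all their revenues within $\eta$, with probability at least $1-\eta$. (In the discrete model we compute the revenues exactly.) We return the candidate with the best estimate.

We may assume that the expected payments in $M$ are nonnegative. Fix a bidder, and for DT or IC also fix the other bids. Let $u(v)\ge0$ and $\rho(v)$ be the expected utility and payment of her type $v$. Truthfulness gives $u(v)\ge-\rho(v')$ for all $v,v'$. So adding $\inf u$ to all her payments makes $\rho\ge0$, preserves truthfulness and $u\ge0$, and does not lower the revenue. From now on, $u\ge0$ is the only form of IR that we use for $M$.

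\subsubsection{The Replica Auction}

For BIC, the candidates are the auctions of Figure \ref{fig:replica}, one for each choice of a menu for every bidder.

Let $N=kd/\gamma^3$. Bidder $i$ is represented by $N$ {\em agents} $a=(i,t)$, $t\in[N]$. A {\em plan} gives every agent $a$ an option $(q_a,p_a)$ from her bidder's menu, subject to one condition: there are feasible allocations $x(\tau)$, $\tau\in[N]^k$, such that
\begin{equation}\label{eq:plan}
q_{(i,t)}=\text{the average of $x_i(\tau)$ over all $\tau$ with $\tau_i=t$},\qquad\text{for all }i,t.
\end{equation}
This is a linear system of constant size that does not involve the bids. We list all plans in advance and fix one solution $x$ for each. Giving an agent the null option turns a plan into another plan, since we can set her entries of $x$ to zero. If agent $a$ has type $r_a$, her {\em surplus} is $r_a\cdot q_a-p_a$.

\begin{figure}[ht]
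\centering
\fbox{\begin{minipage}{.92\textwidth}
\begin{enumerate}\setlength{\itemsep}{2pt}
\item Draw $\tau^*\in[N]^k$ uniformly. For each $i$, agent $(i,\tau^*_i)$ takes the bid $b_i$ as her type, and the other agents $(i,t)$ take independent samples from $\calF_i$.
\item Choose the first plan in the list that maximizes total surplus. The VCG charge of agent $a$ is
\[
z_a=p_a+\max_{\text{plans}}\,(\text{surplus of the other agents})-(\text{their surplus in the chosen plan}).
\]
\item Allocate the items by $x(\tau^*)$. With $a=(i,\tau_i^*)$, bidder $i$ pays
$z_a\,\dfrac{b_i\cdot x_i(\tau^*)}{b_i\cdot q_a}$, where $0/0=0$.
\end{enumerate}
\end{minipage}}
\caption{The replica auction}\label{fig:replica}
\end{figure}

\begin{lemma}\label{lem:bic}
For all menus, the replica auction is BIC and IR, has nonnegative payments, and earns at least $\frac1N\E[\sum_ap_a]$.
\end{lemma}

\begin{proof}
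We begin with the usual VCG argument. For any vector $v$, the quantity $v\cdot q_a-z_a$ is the total surplus of the chosen plan, computed with $v$ as the type of $a$, minus a term that does not depend on $r_a$. It is therefore largest when $r_a=v$. It is then nonnegative, because the best plan for the others can be taken to give $a$ the null option. Hence $0\le p_a\le z_a\le r_a\cdot q_a$. So in Step 3 a truthful bidder pays between zero and her value for what she receives.

Now fix bidder $i$ and let the others be truthful. Condition on $\tau_i^*$ and on the types of all agents except $a=(i,\tau_i^*)$. The $N$ agents of any other bidder have i.i.d.\ types wherever that bidder's bid was placed, so $\tau^*_{-i}$ is still uniform. The chosen plan depends only on the agents' types. By \eqref{eq:plan}, whatever bidder $i$ bids, her expected allocation is exactly $q_a$ and her expected payment is exactly $z_a$. By the first paragraph, truthful bidding is optimal.

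Finally, if all bidders are truthful, then all of $\tau^*$ is independent of the agents' types. The revenue is thus $\frac1N\E[\sum_az_a]\ge\frac1N\E[\sum_ap_a]$.
\end{proof}

\begin{lemma}\label{lem:rev}
For every BIC and IR mechanism $M$, there are menus for which the replica auction earns at least $\rev(M)-O(\eta)$.
\end{lemma}

\begin{proof}
Let $\pi(v)$, $\rho(v)\ge0$ and $u(v)=v\cdot\pi(v)-\rho(v)\ge0$ be the expected allocation, payment and utility in $M$ of a bidder of type $v$; we suppress her index. Her menu consists of the null option and, for all her types with $|v|\le1/\gamma$, the pairs
\[
q(v)=\big\lfloor(\pi(v)-\gamma)^+\big\rfloor_\gamma,\qquad p(v)=\Big\lceil\frac{\rho(v)}{1+\eta}\Big\rceil_\gamma .
\]
Here $\gamma$ is subtracted from every coordinate. These pairs are options because $0\le\rho(v)\le|v|\le1/\gamma$.

For any type $r$, BIC gives $r\cdot q(v)-(1+\eta)p(v)\le r\cdot\pi(v)-\rho(v)\le u(r)$. So every option $(q,p)$ on the menu, including the null option, satisfies
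\begin{equation}\label{eq:upper}
r\cdot q-p-u(r)\le\eta\,p.
\end{equation}
In the other direction, if $|r|\le1/\gamma$, then the option $(q,p)=(q(r),p(r))$ satisfies
\begin{equation}\label{eq:lower}
r\cdot q-p-u(r)\ge\frac{\eta}{1+\eta}\,\rho(r)-2\gamma|r|-\gamma.
\end{equation}

We now exhibit a plan in which most agents get their own option. Let $x(\tau)$ be the allocation of $M$ on the profile $(r_{(1,\tau_1)},\dots,r_{(k,\tau_k)})$, and let $\hat\pi_a$ be the resulting average in \eqref{eq:plan}. Call agent $a$ {\em good} if $|r_a|\le1/\gamma$ and $\hat\pi_a\ge q(r_a)$ in every coordinate, and {\em bad} otherwise. Give each good agent $(q(r_a),p(r_a))$, and each bad agent the null option. Scaling down each agent's entries of $x$, item by item, shows that this is a plan.

Condition on $r_a$, where $a=(i,t)$. Each term of the average $\hat\pi_a$ has mean $\pi(r_a)$. Two terms are independent unless their indices $\tau$ agree in a coordinate other than $i$, which happens for at most a $k/N$ fraction of the ordered pairs. So each coordinate of $\hat\pi_a$ has variance at most $k/N$. By Chebyshev's inequality, the probability that some coordinate falls more than $\gamma$ below its mean is at most $dk/(N\gamma^2)=\gamma$. Therefore
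\[
\E\big[|r_a|\,\one_{a\text{ bad}}\big]\le\gamma\,\E\big[|r_a|\big]+\E\big[|r_a|\,\one_{|r_a|>1/\gamma}\big]\le\gamma+\gamma\,\E\big[|r_a|^2\big]\le(K+1)\gamma.
\]
For a bad agent, the null option violates \eqref{eq:lower} by at most $u(r_a)+\rho(r_a)\le|r_a|$.

The plan chosen by the auction has at least as much total surplus as this one. Sum \eqref{eq:upper} over the chosen plan and \eqref{eq:lower} over ours, and take expectations:
\[
\eta\,\E\Big[\sum_ap_a\Big]\ \ge\ \E\Big[\sum_a\big(r_a\cdot q_a-p_a-u(r_a)\big)\Big]\ \ge\ \frac{\eta N}{1+\eta}\,\rev(M)-kN(K+4)\gamma .
\]
Divide by $\eta N$ and apply Lemma \ref{lem:bic}. Since $\gamma=\eta^2$ and $\rev(M)\le1$, the revenue is at least $\rev(M)-O(\eta)$.
\end{proof}

\subsubsection{DT and IC Mechanisms}

For a single bidder, take $N=1$. The auction then sells her a favorite option from the menu at its listed price. This is IC, and it is DT if all lotteries on the menu lie in $\{0,1\}^d$; for DT we list only such menus. The proof of Lemma \ref{lem:rev} still applies, with no need for Chebyshev's inequality, because now $\hat\pi_a=\pi(r_a)$. If $M$ is deterministic, use $q(v)=\pi(v)\in\{0,1\}^d$ in that proof.

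Only the cases that allow slack remain. There it suffices to tabulate $M$ on a grid, which we do in Appendix \ref{app:tables}.

\subsection{Nearly Optimal Mechanism When All Items Are Light}\label{sec:light}

\begin{proof}[Proof of Lemma \ref{lem:light}]
Bidder $i$ may pay a fixed entry fee $e_i\ge0$ for the right to buy any items $j$ at the prices $\max_{\ell\ne i}b_{\ell j}$ (zero if $k=1$). Under truthful bidding this right is worth
\[
U_i=\sum_j\Big(v_{ij}-\max_{\ell\ne i}v_{\ell j}\Big)^+ .
\]
The mechanism enters her if $U_i\ge e_i$ according to the bids. It then sells her the items on which hers is the highest of all $k$ bids, with ties broken by index. No item is sold twice. Each bidder gets her best choice, possibly nothing, on terms that she cannot influence. So the mechanism is DT and IR.

The terms of $U_i$ are independent and the $j$th lies in $[0,Y_j]$. Hence $\Var[U_i]\le K\sum_j\mu_j^2\le K\delta^4$, and
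\begin{equation}\label{eq:cheb}
\Pr\big[\,|U_i-\E[U_i]|>\delta\,\big]\le K\delta^2.
\end{equation}
Take $\hat U_i$ within $\delta$ of $\E[U_i]$, and set $e_i=(\hat U_i-2\delta)^+$. In the discrete model we compute $\E[U_i]$ item by item. In the oracle model one sample of $U_i$ will do, by \eqref{eq:cheb}.

Revenue is realized welfare minus the bidders' utilities. Bidder $i$ stays out only if $U_i<\E[U_i]-\delta$, and the welfare lost in that event is at most $Y$. By \eqref{eq:cs} and \eqref{eq:cheb}, this costs at most $K\delta$ in expectation. Her utility is $(U_i-e_i)^+\le|U_i-\E[U_i]|+3\delta$, which has mean at most $\sqrt K\delta^2+3\delta$. The total loss over the $k$ bidders is at most $5kK\delta$.
\end{proof}

\section{Many Bidders From One Population}\label{sec:many}

\begin{theorem}[Thm.~\ref{thm:iid} elaborated]\label{thm:many}
Suppose there are $m$ bidders, and $\calF_{ij}=\calF_j$ is MHR for all $i,j$. In either input model, all conclusions of Theorem \ref{thm:few} hold, with running time polynomial in $m$ as well.
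\end{theorem}

In the {\em second-price auction} for one item, the highest bid wins, with ties broken by index. In the continuous model the winner pays the second-highest bid. In the discrete model she pays the least value in the support with which she would still have won. Both versions are DT and IR.

\begin{lemma}\label{lem:spa}
With $m\ge2$ i.i.d.\ MHR values $v_1,\dots,v_m$, the second-price auction earns at least $(1-1/h_m)\,\E[\max_iv_i]$, where $h_m=1+\frac12+\dots+\frac1m$.
\end{lemma}

\begin{proof}
Let $X_\ell=\max(v_1,\dots,v_\ell)$, and let $X_0\ge0$ be the lower end of the support. For every $y$ in the support,
\begin{equation}\label{eq:rent}
\E[(v-y)^+]=\E[\psi(v)\one_{v\ge y}],
\end{equation}
since by Definition \ref{def:mhr} both sides equal $\int_y^\infty\Pr[v>t]\,dt$. Given the other values, a bidder who can win has a threshold $y$ in the support. Almost surely, she wins exactly when her value is at least $y$, and she then pays $y$. By \eqref{eq:rent}, the bidders' total expected utility is $\sum_i\E[\psi(v_i)\one_{i\text{ wins}}]=\E[\psi(X_m)]$. So the revenue is $\E[X_m]-\E[\psi(X_m)]$, which is Myerson's formula \cite{myerson}.

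Now apply \eqref{eq:rent} with $y=X_{\ell-1}$. By symmetry, and because $\psi$ is nonnegative and non-increasing,
\[
\E[X_\ell-X_{\ell-1}]=\E[\psi(X_\ell)\one_{v_\ell=X_\ell}]\ge\frac1\ell\,\E[\psi(X_\ell)]\ge\frac1\ell\,\E[\psi(X_m)].
\]
Summing over $\ell\le m$ gives $\E[X_m]\ge h_m\,\E[\psi(X_m)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
If $m\ge e^{1/\eps}$, sell each item by a second-price auction. This is DT and IR. Since $h_m\ge\ln m\ge1/\eps$, Lemma \ref{lem:spa} gives revenue at least $(1-\eps)W([n])\ge(1-\eps)\opt$. Otherwise $m$ is bounded by a constant, and Theorem \ref{thm:few} applies.
\end{proof}

\begin{remark}\label{rem:range}
Cai and Huang also state that a bounded ratio $C$ can replace MHR, and they adopt it for discrete inputs. Theorem \ref{thm:few} proves this for a constant number of bidders. For many bidders we keep the MHR hypothesis of Theorem \ref{thm:iid}, and we do not prove the variant without it. The argument in \cite{CH} does not give that variant either. It uses MHR to find a price $y$ with $y\Pr[X_m\ge y]\ge(1-\eps)\E[X_m]$. If each value is $2$ with probability $1/m$ and $1$ otherwise, then $\E[X_m]\to2-1/e$, while $\max_y y\Pr[X_m\ge y]\to2-2/e$.
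\end{remark}

\appendix

\section{Approximately Truthful Mechanisms for Few Items}\label{app:tables}

We finish the proof of Lemma \ref{lem:heavy} by giving the candidates for DT and IC with slack. The notation is that of Section \ref{sec:heavy}.

\paragraph{The Candidates}
Cut $[0,1/\eta)^d$ into half-open cubes of side $\eta$, and name each cube by its lowest corner. A {\em table} consists of a set $C_i$ of corners for each bidder, and options $T_1(c),\dots,T_k(c)$ for each $c\in\prod_iC_i$. We require that the $k$ lotteries form a feasible allocation, with $0/1$ entries in the DT case. We also require that the table, viewed as a mechanism on the type spaces $C_i$, be IR and IC with slack $5d\eta$. There are constantly many tables, and we can list them.

A table defines a mechanism for arbitrary bids. Call bidder $i$ {\em listed} if her bid lies in a cube with corner $c_i\in C_i$. If some other bidder is unlisted, she gets the null option. Otherwise she gets $T_i(c)$ if she is listed, and her favorite among the null option and the options $T_i(\cdot,c_{-i})$ if she is not.

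This is feasible, because at most one bidder is served when anyone is unlisted. An unlisted type has nonnegative utility and cannot gain by lying. A listed type exceeds her corner by between $0$ and $\eta$ in each coordinate. So she has nonnegative utility and gains at most $6d\eta$ by lying.

\paragraph{A Good Candidate}
Let $M$ be DT or IC, and IR with nonnegative payments. Let $C_i$ consist of the corners of the cubes that have positive probability under $\calF_i$. For each $c_i\in C_i$, independently draw a representative $r_i(c_i)$ from $\calF_i$ conditioned on that cube. If $M$ gives bidder $i$ the lottery $x$ at price $\rho$ on the profile $(r_1(c_1),\dots,r_k(c_k))$, set
\[
T_i(c)=\big(\lfloor x\rfloor_\gamma,\ \lfloor(\rho-2d\eta)^+\rfloor_\gamma\big).
\]
This is an option because $\rho\le d/\eta\le1/\gamma$. Rounding down preserves feasibility and $0/1$ entries. Each price falls by between $0$ and $3d\eta$. For every $c_i\in C_i$ and $x\in[0,1]^d$,
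\[
0\le r_i(c_i)\cdot x-c_i\cdot\lfloor x\rfloor_\gamma\le d\eta+\frac d\eta\,\gamma=2d\eta .
\]
Since $M$ is truthful on the representatives, these two bounds give slack $5d\eta$ on the corners. They also give IR, because for the truthful entry $c_i\cdot\lfloor x\rfloor_\gamma\ge(r_i(c_i)\cdot x-2d\eta)^+\ge(\rho-2d\eta)^+$. So $T$ is a table.

Conditioned on the cubes of the bidders' types, their representatives have the same distribution as the types themselves. Hence, on average over the representatives, the table earns at most $3kd\eta$ less than $M$ on the event that everyone is listed. Outside this event the table's payments are nonnegative, and almost surely $Y\ge1/\eta$. There $M$ earns at most $\E[Y\one_{Y\ge1/\eta}]\le\eta\,\E[Y^2]\le K\eta$. So some choice of representatives gives a table of revenue at least $\rev(M)-(3kd+K)\eta$. \qed

\end{document}
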